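\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=31mm,top=27mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dd}{\,\mathrm d}
\title[A truncated-cone proof of the single-point obstruction]{A Truncated-Cone Proof of the Single-Point Obstruction in the P\'olya--Szeg\H{o} Capacity--Area Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Write $Q=C^2/S$, where $C$ is the Newtonian capacity and $S$ is the surface
area of a convex body in $\R^3$. R.~Zhang and N.~Zhang showed that one
boundary point can prevent a body from minimizing $Q$ locally. It suffices
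that the boundary grow at most quadratically there and that, along some
scales $r_j\downarrow0$, it blow up to a positive convex function of a gauge.
We give a short proof of their theorem, with the same hypotheses and rates.
The competitor is the convex hull of the body and one point, cut by one
plane so as to restore the volume to leading order. An elementary inequality
for monotone functions shows that the area grows by $\kappa r_j^4+o(r_j^4)$
with $\kappa>0$. The Dirichlet principle, applied once in each direction,
shows that the capacity changes by $o(r_j^4)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The capacity--area conjecture}
Let $K\subset\R^3$ be a convex body, that is, a compact convex set with
interior points. Its Newtonian capacity is
\begin{equation}\label{eq:cap}
 C(K)=\frac1{4\pi}\min\Bigl\{\int_{\R^3}|\nabla u|^2\dd x:
 u\in\mathcal D^{1,2}(\R^3),\ u\ge1\text{ quasi-everywhere on }K\Bigr\}.
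\end{equation}
We write $S(K)$ for its surface area and $Q(K)=C(K)^2/S(K)$.
P\'olya and Szeg\H{o} \cite{PS} conjectured that the infimum of $Q$ is
$2/\pi^3$, the value for a flat disk with both sides counted, and that no
body attains it; see also \cite{CFG}. This note concerns the local question.
We call $K$ a \emph{local minimizer} if no convex body in some Hausdorff
neighborhood of $K$ has a smaller value of $Q$.

\subsection{Earlier results}
Bucur, Fragal\`a and Lamboley \cite[Theorem~4.5]{BFL} proved that the Gauss
curvature of a minimizer vanishes on every open $C^3$ piece of its boundary.
Fusco and Zhong \cite{FZ} replaced smoothness by conditions on the sets of
singular points and singular normals. A proof of the global conjecture is
announced in the preprint \cite{LXZZZ}. We do not use it, and the global
inequality would not by itself rule out local minimizers.

The theorem proved below is due to R.~Zhang and N.~Zhang
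\cite[Theorem~1.1]{ZZ}, and theirs is the only earlier proof that we know.
They perturb the curvature measure of the blow-up subject to four moment
conditions, and transfer the perturbation to $K$ by gluing families of
supporting planes. They estimate the capacity through the perturbed boundary
value problem and a half-space limit in flattened coordinates. We keep an
important idea of theirs: a displacement with zero mean has no leading-order
effect on the capacity. The vertical deformation, the ball barrier and the
use of Liouville's theorem in Section~\ref{sec:capacity} also come from
\cite{ZZ}. No result of that paper is assumed.

Adding a cone and removing a cap are familiar operations. Reisner, Sch\"utt
and Werner \cite{RSW} used them, as two separate competitors, at a point of
positive curvature in Mahler's problem. Meyer and Reisner \cite{MR} did the
same for the isotropy constant. The convex hull with an exterior point also
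underlies Plakhov's nose stretching in Newton's problem \cite{Pl}. Here the
two operations are combined in one competitor. Transporting a test function
from one domain to another is a standard device in shape optimization
\cite{HP}.

\subsection{Main result}
We use the terminology of \cite{ZZ}. A convex function $\gamma:\R^2\to\R$
is a \emph{positive convex gauge} if it is positively homogeneous of degree
one and positive away from $0$. A convex nondecreasing function
$H:[0,\infty)\to[0,\infty)$ is a \emph{positive convex radial profile} if it
vanishes at $0$ and nowhere else. No smoothness or symmetry is required.

\begin{theorem}[Zhang and Zhang]\label{thm:main}
Let $K\subset\R^3$ be a convex body, placed so that it coincides near the
boundary point $0$ with the region $x_3\ge f(x')$ above a convex graph.
Suppose that there is $M>0$ with
\begin{equation}\label{eq:quad}
 0\le f(x')\le M|x'|^2\qquad\text{for small }|x'|.
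\end{equation}
Suppose also that, for some sequence $r_j\downarrow0$,
\begin{equation}\label{eq:blowup}
 p_j(\xi):=r_j^{-2}f(r_j\xi)\longrightarrow P(\xi):=H(\gamma(\xi))
 \qquad\text{locally uniformly in }\R^2,
\end{equation}
where $\gamma$ is a positive convex gauge and $H$ is a positive convex
radial profile. Then there exist $\kappa,C_0>0$ and convex bodies $K_j$,
equal to $K$ outside the ball $B(0,C_0r_j)$, such that
\begin{equation}\label{eq:rates}
\begin{gathered}
 d_H(K_j,K)=O(r_j^2),\qquad C(K_j)-C(K)=o(r_j^4),\\
 S(K_j)-S(K)=\kappa r_j^4+o(r_j^4).
\end{gathered}
\end{equation}
Hence $Q(K_j)<Q(K)$ for all large $j$, and $K$ is not a local minimizer.
\end{theorem}

\subsection{The truncated cone}
For large $j$ our competitors are
\begin{equation}\label{eq:Kj}
 K_j=\conv\bigl(K\cup\{-\tau r_j^2e_3\}\bigr)\cap\{x_3\ge c\,r_j^2\},
\end{equation}
where the constants $\tau>0$ and $c$ depend only on $H$. These sets are
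convex by construction, so nothing has to be glued. The cone is tangent to
the blow-up at a radius where $H'(t)/t$ is almost maximal. The level $c$ is
fixed by one condition, that the volume of the blow-up be preserved. The gain
in area then follows from the monotonicity of $H'$
(Lemma~\ref{lem:profile}).

For the capacity we prove only an upper bound, by a test function. The
argument is symmetric in $K$ and $K_j$, so it gives the lower bound as well
(Lemma~\ref{lem:capacity}). We neither solve a perturbed equation nor flatten
the boundary.

\subsection{Scope}
Sections~\ref{sec:prelim}--\ref{sec:proof} contain the complete proof. The
curvature restrictions in \cite[Corollaries~1.2 and~1.3]{ZZ} use only the
statement of the theorem, and we do not repeat them. Section~\ref{sec:examples}
computes two examples and lists the changes needed in higher dimensions.

\section{Preliminaries and notation}\label{sec:prelim}
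\subsection{Convex bodies and graph charts}\label{sec:convex}
Points of $\R^3$ are written $x=(x',x_3)$. We use $D$ for gradients in $\R^2$
and $\nabla$ for gradients in $\R^3$. The \emph{fiber} of a convex body over
$x'$ is its intersection with the vertical line through $(x',0)$. The
\emph{lower function} of the body assigns to $x'$ the height of the lower
endpoint of this fiber, or $+\infty$ if the fiber is empty. It is convex.

From now on $K$ is as in Theorem~\ref{thm:main}, and $f$ denotes its lower
function on all of $\R^2$. By \eqref{eq:quad} and convexity, $f$ is
nonnegative and is nondecreasing along each ray from $0$. On the ball
$B(\rho e_3,\rho)$ we have $x_3\ge|x'|^2/(2\rho)$. So \eqref{eq:quad} lets us
fix $\rho>0$ with
\begin{equation}\label{eq:ball}
 B(\rho e_3,\rho)\subset K\subset\{x_3\ge0\}.
\end{equation}
In particular, the fibers over $|x'|<\rho$ reach above the height $\rho$.

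Let $\phi_j:\R^2\to\R$ be uniformly Lipschitz functions supported in one
fixed disk. We say that convex bodies $K_j$ are \emph{modifications of $K$
with displacements $\phi_j$} if $K_j$ arises from $K$ by moving the lower
endpoint of each fiber from $f(x')$ to $f(x')+r_j^2\phi_j(x'/r_j)$, while the
upper endpoints stay fixed.

We need one standard fact \cite[Theorems~10.6, 24.5 and~25.5]{Ro}. If convex
functions converge locally uniformly on $\R^2$ to a finite function, then on
each compact set they are eventually uniformly Lipschitz, and their gradients
converge almost everywhere to the gradient of the limit.

\subsection{Newtonian capacity and harmonic functions}
For a convex body $A$, the minimizer $u$ in \eqref{eq:cap} is its
\emph{equilibrium potential}. It is continuous, takes values in $[0,1]$,
equals $1$ on $A$, is harmonic outside $A$, and tends to $0$ at infinity
\cite{La}. If $B(z,s)\subset A$, the maximum principle gives
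\begin{equation}\label{eq:barrier}
 u(x)\ge\min\{1,\,s/|x-z|\}.
\end{equation}
We also use three classical facts \cite{ABR}. A locally bounded sequence of
harmonic functions has a locally uniformly convergent subsequence, with
harmonic limit. A harmonic function on a half-space that vanishes continuously
on the boundary has a harmonic odd extension. A harmonic function on the whole
space with at most linear growth is affine (Liouville's theorem).

\section{The model perturbation}\label{sec:model}
\subsection{A truncated-cone profile}
By \eqref{eq:quad} and \eqref{eq:blowup}, $P(\xi)\le M|\xi|^2$ on $\R^2$.
Hence $H(t)/t^2$ is bounded. Let $g$ be the right derivative of $H$. It is
nondecreasing, and convexity gives
\[
 0<H(t)/t\le g(t)\le H(2t)/t\qquad(t>0).
\]
So $g(t)/t$ is positive and bounded.

\begin{lemma}\label{lem:profile}
There are numbers $0<a<b<1$ with the following properties. Put $m=g(b)$ and
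$\tau=mb-H(b)$, so that $mt-\tau$ is a supporting line of $H$ at $b$. Put
$c=ma-\tau$ and
\[
 h(t)=\begin{cases}
 c,&0\le t\le a,\\
 mt-\tau,&a\le t\le b,\\
 H(t),&t\ge b.
 \end{cases}
\]
Then $\tau>0$, $m<H(1)$, and
\begin{equation}\label{eq:profile}
 \int_0^bt\,(h-H)\dd t=0,\qquad
 \int_0^bt\,(h'^2-g^2)\dd t>0.
\end{equation}
\end{lemma}
\begin{proof}
Since $g(0+)=0$, there is $t_0\in(0,1)$ with $g(t_0)<H(1)$. Choose
$b\in(0,t_0]$ at which $g(t)/t$ is at least $\frac{24}{25}$ of its supremum
over $(0,t_0]$. Then $m<H(1)$, $\tau=\int_0^b(m-g)\dd t>0$, and
\begin{equation}\label{eq:nearmax}
 \frac{g(t)}t\le\frac{25}{24}\,\frac mb\qquad(0<t\le b).
\end{equation}
Define $a$ by
\begin{equation}\label{eq:a}
 \frac m3(b^3-a^3)=\int_0^bt^2g\dd t.
\end{equation}
The right side is positive, and it is at most $\frac{25}{96}mb^3$ by
\eqref{eq:nearmax}. Thus $1>(a/b)^3\ge\frac7{32}>(\frac35)^3$, and so
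$\frac35<a/b<1$.

Equation \eqref{eq:a} says that $\int_0^bt^2(h'-g)\dd t=0$. As $h(b)=H(b)$,
integration by parts gives the equality in \eqref{eq:profile}. The same
equation can be written as
\[
 J:=\int_0^at^2g\dd t=\int_a^bt^2(m-g)\dd t,
\]
and $J>0$. We compare the gain on $(a,b)$ and the loss on $(0,a)$ with $J$.

On $(a,b)$ we have $t\ge t^2/b$ and $g(a)\le g\le m$. Therefore
\begin{equation}\label{eq:gain}
 \int_a^bt\,(m^2-g^2)\dd t\ge\frac{m+g(a)}b\,J.
\end{equation}
On $(0,a)$ we use Chebyshev's argument. The weight $t(t-\frac23a)$ has
integral zero and $g$ is nondecreasing, so
\[
 \int_0^at\bigl(t-\tfrac23a\bigr)g(t)\dd t
 =\int_0^at\bigl(t-\tfrac23a\bigr)\bigl(g(t)-g(\tfrac23a)\bigr)\dd t\ge0.
\]
It follows that
\begin{equation}\label{eq:loss}
 \int_0^atg^2\dd t\le g(a)\int_0^atg\dd t\le\frac{3g(a)}{2a}\,J.
\end{equation}
Subtract \eqref{eq:loss} from \eqref{eq:gain}, and use \eqref{eq:nearmax} and
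$\frac35<a/b<1$:
\[
 \int_0^bt\,(h'^2-g^2)\dd t
 \ge J\Bigl[\frac mb-\frac{g(a)}a\Bigl(\frac32-\frac ab\Bigr)\Bigr]
 \ge\frac{mJ}b\Bigl[1-\frac{25}{24}\cdot\frac9{10}\Bigr]
 =\frac{mJ}{16b}>0.\qedhere
\]
\end{proof}

\subsection{Integration over gauge layers}
Set $G=h\circ\gamma$ and $W=\{\gamma\le1\}$. In the coordinates
$\xi=te/\gamma(e)$, with $t>0$ and $e\in\Sph^1$, we have $\gamma(\xi)=t$ and
$\mathrm d\xi=t\,\gamma(e)^{-2}\dd t\dd e$. Almost everywhere,
$DG=h'(t)D\gamma(e)$ and $DP=g(t)D\gamma(e)$. So \eqref{eq:profile} gives
\begin{equation}\label{eq:volume}
 \int_W(G-P)\dd\xi=0
\end{equation}
and
\begin{equation}\label{eq:kappa}
 \kappa:=\frac12\int_W\bigl(|DG|^2-|DP|^2\bigr)\dd\xi
 =\frac12\int_{\Sph^1}\frac{|D\gamma|^2}{\gamma^2}\dd e
 \int_0^bt\,(h'^2-g^2)\dd t>0.
\end{equation}
The angular integral is positive because $e\cdot D\gamma(e)=\gamma(e)>0$.

\section{Capacitary estimates}\label{sec:capacity}
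\subsection{A half-space limit}
The next lemma allows the body to vary with $j$. This is what will let us
exchange the roles of $K$ and $K_j$.

\begin{lemma}\label{lem:halfspace}
Let $N>0$, and let $A_j$ be convex bodies with
\begin{equation}\label{eq:sandwich}
 B(\rho e_3,\rho-Nr_j^2)\subset A_j\subset\{x_3\ge-Nr_j^2\}
\end{equation}
for large $j$. Let $u_j$ be the equilibrium potential of $A_j$, and put
$w_j(X)=(1-u_j(r_jX))/r_j$. Then there is $\beta\ge0$ such that, along a
subsequence,
\[
 \nabla w_j\longrightarrow-\beta\,\mathbf 1_{\{X_3<0\}}\,e_3
 \qquad\text{in }L^2_{\mathrm{loc}}(\R^3).
\]
\end{lemma}
\begin{proof}
Write $X_3^-=\max\{-X_3,0\}$. On bounded sets,
$|r_jX-\rho e_3|=\rho-r_jX_3+O(r_j^2)$. So \eqref{eq:barrier} gives
\[
 0\le w_j(X)\le X_3^-/\rho+O(r_j)
\]
uniformly on bounded sets. Also, $w_j$ is harmonic in $\{X_3<-Nr_j\}$. Hence a
subsequence converges pointwise, and in $L^2_{\mathrm{loc}}(\R^3)$, to a
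function $w$ that is harmonic in $\{X_3<0\}$ and satisfies
$0\le w\le X_3^-/\rho$. Odd reflection and Liouville's theorem give
$w=\beta X_3^-$ with $\beta\ge0$.

Let $\theta\in C_c^\infty(\R^3)$ be nonnegative. For every real $\varepsilon$,
the function $u_j+\varepsilon\,\theta(\cdot/r_j)(1-u_j)$ equals $1$ on $A_j$.
The minimality of $u_j$ therefore gives
$\int\nabla w_j\cdot\nabla(\theta w_j)\dd X=0$. Consequently
\[
 \int\theta|\nabla w_j|^2\dd X=\frac12\int w_j^2\,\Delta\theta\dd X
 \longrightarrow\frac12\int w^2\,\Delta\theta\dd X=\int\theta|\nabla w|^2\dd X.
\]
Thus $\nabla w_j$ is bounded in $L^2_{\mathrm{loc}}$, and so it converges
weakly there to $\nabla w$. Expanding the square now shows that
$\int\theta|\nabla w_j-\nabla w|^2\dd X\to0$.
\end{proof}

\subsection{Displacements with vanishing mean}
\begin{lemma}\label{lem:capacity}
Let $K_j$ be modifications of $K$ with displacements $\phi_j$. If
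$\int\phi_j\dd\xi\to0$, then $C(K_j)-C(K)=o(r_j^4)$.
\end{lemma}
\begin{proof}
The $\phi_j$ are bounded in absolute value by a constant $N$. By
\eqref{eq:ball}, both $K$ and $K_j$ satisfy \eqref{eq:sandwich}. Let
$(A_j,\widetilde A_j,\psi_j)$ be either the sequence $(K,K_j,\phi_j)$ or the
sequence $(K_j,K,-\phi_j)$. It suffices to show in both cases that
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}r_j^{-4}\bigl(C(\widetilde A_j)-C(A_j)\bigr)\le0.
\end{equation}
Pass to a subsequence that realizes the upper limit, and then to a further
one given by Lemma~\ref{lem:halfspace}.

Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and define
\[
 v_j(X)=\psi_j(X')\chi(X_3),\qquad T_j(x)=x+r_j^2\,v_j(x/r_j)\,e_3.
\]
The $v_j$ are uniformly Lipschitz and are supported in one compact set. So
$T_j-\mathrm{Id}$ has Lipschitz constant $O(r_j)$. For large $j$, the map
$T_j$ is therefore a bi-Lipschitz homeomorphism of $\R^3$, increasing on each
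vertical line. Consider the fibers of $A_j$ over the support of
$\psi_j(\cdot/r_j)$. Their lower endpoints have height $O(r_j^2)$, where
$\chi(x_3/r_j)=1$. Their upper endpoints have height at least $\rho$, where
$\chi(x_3/r_j)=0$. Hence $T_j(A_j)=\widetilde A_j$, and
$\widetilde u_j=u_j\circ T_j^{-1}$ is admissible in \eqref{eq:cap} for
$\widetilde A_j$.

At $x=r_jX$ the Jacobian of $T_j$ is $1+r_j\partial_3v_j(X)$, and
$\nabla u_j(x)=-\nabla w_j(X)$. The chain rule gives
\[
 -\nabla\widetilde u_j(T_j(x))
 =\nabla w_j-\frac{r_j\,\partial_3w_j}{1+r_j\partial_3v_j}\,\nabla v_j,
\]
with the right side evaluated at $X$. We change variables in the energy of
$\widetilde u_j$ and subtract the energy of $u_j$. Since
$\mathrm dx=r_j^3\dd X$, this yields
\[
 4\pi\,\frac{C(\widetilde A_j)-C(A_j)}{r_j^4}
 \le\int\Bigl(|\nabla w_j|^2\partial_3v_j
 -2\,\partial_3w_j\,\nabla w_j\cdot\nabla v_j
 +r_j\frac{(\partial_3w_j)^2|\nabla v_j|^2}{1+r_j\partial_3v_j}\Bigr)\dd X.
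\]
The fields $\nabla v_j$ are uniformly bounded and have a common compact
support. So the last term contributes $O(r_j)$. By Lemma~\ref{lem:halfspace},
in the other two terms we may replace $\nabla w_j$ by its limit, with an error
$o(1)$. The right side is thus
\[
 -\beta^2\int_{\{X_3<0\}}\partial_3v_j\dd X+o(1)
 =-\beta^2\int_{\R^2}\psi_j\dd\xi+o(1)=o(1).
\]
This proves \eqref{eq:limsup}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Take $a,b,m,\tau,c$ from Lemma~\ref{lem:profile}, and define $K_j$ by
\eqref{eq:Kj}. The arguments below apply to all large $j$. For the finitely
many other indices we put $K_j=K$ instead.

\subsection{Blow-up of the competitors}
\begin{lemma}\label{lem:hull}
For large $j$, the set $K_j$ is a convex body with the same horizontal
projection and the same upper fiber endpoints as $K$. Its lower function is
$r_j^2G_j(x'/r_j)$, where $G_j$ is convex, $G_j=p_j$ on $\{\gamma\ge1\}$, and
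$G_j\to G$ locally uniformly in $\R^2$.
\end{lemma}
\begin{proof}
Put $z=-\tau r_j^2e_3$. The hull $\conv(K\cup\{z\})$ consists of the points
$\lambda y+(1-\lambda)z$ with $y\in K$ and $0\le\lambda\le1$. Such a point lies
at or vertically below $\lambda y\in K$. So the hull has the same projection
and the same upper endpoints as $K$. Write its lower function as
$r_j^2q_j(x'/r_j)$. Then $q_j(0)=-\tau$. For $\gamma(\omega)=1$ and $t>0$, we
minimize over $\lambda=t/s$ and obtain
\begin{equation}\label{eq:q}
 q_j(t\omega)=t\inf_{s\ge t}\sigma_j(s)-\tau,\qquad
 \sigma_j(s)=\frac{p_j(s\omega)+\tau}s.
\end{equation}
We compare $\sigma_j$ with $\sigma(s)=(H(s)+\tau)/s$. By the convexity of $p_j$
and $H$, all sublevel sets of $\sigma_j$ and of $\sigma$ are intervals.

Since $ms-\tau$ supports $H$ at $b$, the function $\sigma$ attains its minimum
$m$ at $b$. It is therefore nondecreasing on $[b,\infty)$. Moreover,
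$\sigma(1)=H(1)+\tau>m$. Put $\varepsilon_j=\sup_W|p_j-P|$, so that
$\varepsilon_j\to0$. For large $j$ we then have $\sigma_j(b)<\sigma_j(1)$ for
every $\omega$. As its sublevel sets are intervals, $\sigma_j$ is
nondecreasing on $[1,\infty)$.

For $t\ge1$, formula \eqref{eq:q} now gives $q_j(t\omega)=p_j(t\omega)$. For
$t\le1$, the infimum may be restricted to $t\le s\le1$, where
$t|\sigma_j(s)-\sigma(s)|\le\varepsilon_j$. So $q_j(t\omega)$ differs by at
most $\varepsilon_j$ from
\[
 t\min_{t\le s\le1}\sigma(s)-\tau=
 \begin{cases}mt-\tau,&t\le b,\\ H(t),&b\le t\le1.\end{cases}
\]

The cut in \eqref{eq:Kj} replaces $q_j$ by the convex function
$G_j=\max\{q_j,c\}$. Since $c<H(b)$, the last display shows that
$|G_j-G|\le\varepsilon_j$ on $W$. On $\{\gamma\ge1\}$ we have
$p_j\ge H(1)-\varepsilon_j>c$ for large $j$, because $p_j$ is nondecreasing
along rays. There $G_j=p_j$, which converges locally uniformly to $P=G$.
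Finally, the fibers over $r_jW$ reach above the height $\rho>cr_j^2$. So the
cut removes no upper endpoint, and $K_j$ has interior points.
\end{proof}

\subsection{Scale bounds and the area increment}
Let $\phi_j=G_j-p_j$ on $W$ and $\phi_j=0$ elsewhere. By Lemma~\ref{lem:hull}
and the fact recalled in Section~\ref{sec:convex}, the functions $G_j$ and
$p_j$ are uniformly Lipschitz on $2W$. Also, $DG_j\to DG$ and $Dp_j\to DP$
almost everywhere. Thus the $K_j$ are modifications of $K$ with displacements
$\phi_j$.

Only the lower endpoints over $r_jW$ move, and they stay at height $O(r_j^2)$.
Hence $d_H(K_j,K)=O(r_j^2)$, and $K_j$ agrees with $K$ outside a ball
$B(0,C_0r_j)$. The area formula for graphs gives
\begin{align*}
 S(K_j)-S(K)
 &=r_j^2\int_W\Bigl(\sqrt{1+r_j^2|DG_j|^2}-\sqrt{1+r_j^2|Dp_j|^2}\Bigr)\dd\xi\\
 &=\frac{r_j^4}2\int_W\bigl(|DG_j|^2-|Dp_j|^2\bigr)\dd\xi+O(r_j^6)
 =\kappa r_j^4+o(r_j^4).
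\end{align*}
The last step uses dominated convergence and \eqref{eq:kappa}.

\subsection{Capacity increment and strict descent}
We have $\phi_j\to G-P$ uniformly, so $\int\phi_j\dd\xi\to0$ by
\eqref{eq:volume}. Lemma~\ref{lem:capacity} gives $C(K_j)-C(K)=o(r_j^4)$. This
completes the proof of \eqref{eq:rates}. It follows that
\[
 \frac{Q(K_j)}{Q(K)}=1-\frac{\kappa}{S(K)}\,r_j^4+o(r_j^4)<1
\]
for large $j$. Since $d_H(K_j,K)\to0$, the body $K$ is not a local
minimizer.\qed

\section{Two examples and higher dimensions}\label{sec:examples}
\subsection{Explicit constants}
For the paraboloid $P(\xi)=|\xi|^2$, the ratio $g(t)/t$ is constant and any
$b<\frac12$ may be used. Equations \eqref{eq:a} and \eqref{eq:kappa} give
\[
 a=4^{-1/3}b,\qquad \kappa=\pi\bigl(1-2^{-1/3}\bigr)b^4.
\]
In the dyadic example of \cite[Theorem~1.4]{ZZ}, the gauge is
$\max\{|\xi_1|,|\xi_2|\}$ and $g=3\cdot2^k$ on $[2^k,2^{k+1})$ for
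$k\in\mathbb Z$. We may take $b=\frac14$ and $m=3b$. Summing geometric series
gives $\int_0^bt^2g\dd t=\frac7{15}b^4$ and $\int_0^btg^2\dd t=\frac9{10}b^4$.
Hence
\[
 a=\bigl(\tfrac8{15}\bigr)^{1/3}b,\qquad
 \kappa=18\Bigl(\tfrac45-\bigl(\tfrac8{15}\bigr)^{2/3}\Bigr)b^4.
\]

\subsection{Higher dimensions}
The closing paragraph of \cite{ZZ} leaves the case of $\R^n$, $n>3$,
untreated. The proof above gives Theorem~\ref{thm:main} there, with
$Q=C^{n-1}/S^{n-2}$ and with $r_j^{n+1}$ in place of $r_j^4$. We list the
changes. Put $d=n-1$.

In Section~\ref{sec:model} the weights $t$ and $t^2$ become $t^{d-1}$ and
$t^d$. We replace $\frac{25}{24}$ by a number $\Lambda>1$ close to $1$, and
$\frac23a$ by $\frac d{d+1}a$. The proof of Lemma~\ref{lem:profile} then gives
\[
 \Bigl(\frac ab\Bigr)^{d+1}\ge1-\Lambda\frac{d+1}{d+2},\qquad
 \int_0^bt^{d-1}(h'^2-g^2)\dd t
 \ge\frac{mJ}b\Bigl[1-\Lambda\Bigl(1+\frac1d-\frac ab\Bigr)\Bigr].
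\]
The bracket is positive for $\Lambda$ close enough to $1$, because
$(d+2)^{-1/(d+1)}>\frac12\ge\frac1d$. The barrier in \eqref{eq:barrier} becomes
$(s/|x-z|)^{n-2}$, which multiplies the bound on $w_j$ by $n-2$. In the
changes of variables, the factors $r_j^3$ for volume and $r_j^2$ for area
become $r_j^n$ and $r_j^{n-1}$. The other steps do not involve the dimension.

\end{document}
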